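\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Kos}{\mathrm{K}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[On the generic vanishing conjecture for Koszul modules]{On the generic vanishing conjecture for Koszul modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of dimension $n$, and let $W(V,K)$ be the Koszul module of a subspace $K\subset \bigwedge^2V$.
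Aprodu, Farkas, Raicu and Suciu conjectured that $W_{n-4}(V,K)=0$ when $K$ is general of dimension $2n-2$.
We prove that the conjecture is false for every $n=2^a+1$ with $a\geq 2$, over any field.
The reason is that, for general $K$, the space $W_{n-4}(V,K)$ is the cokernel of a bilinear form on $\mathrm{Sym}^{n-4}V$, which is skew-symmetric when $n$ is odd.
Moreover, we answer a question of Farkas by presenting, in every even genus $g=2n-2\geq 6$, a degenerate paracanonical curve for which the Prym--Green statement is equivalent to the vanishing of such a space $W_{n-4}(V,K)$.
\end{abstract}

\maketitle

\section{Introduction}\label{section INTRODUCTION}

Koszul modules arise both in topology, where they govern the Chen ranks of a group, and in algebraic geometry, where they compute syzygies.
Consider a complex vector space $V$ of dimension $n\geq 2$ and a subspace $K\subset\ext^2V$.
Following Papadima and Suciu \cite{PS2}, the \emph{Koszul module} $W(V,K)$ is the graded $\Sym\,V$-module whose piece $W_q(V,K)$ of degree $q\geq 0$ is the middle homology of
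\begin{equation}\label{equation KOSZUL}
K\otimes \Sym^qV\stackrel{\delta}{\longrightarrow} V\otimes \Sym^{q+1}V\longrightarrow \Sym^{q+2}V,
\end{equation}
where $\delta(v\wedge w\otimes f)=w\otimes vf-v\otimes wf$ and the second map is multiplication.
We say that $K$ is \emph{non-resonant} if its annihilator $K^\perp\subset\ext^2V^\vee$ contains no non-zero decomposable form.
A general $K$ is non-resonant if and only if $\dim K\geq 2n-3$.

Aprodu, Farkas, Papadima, Raicu and Weyman \cite[Theorem 3.1]{AFPRW2} proved that, if $n\geq 3$ and $K$ is non-resonant, then $W_q(V,K)=0$ for all $q\geq n-3$.
In \cite{AFPRW1} they deduced a new proof of Green's conjecture for general curves, by expressing the syzygies of the tangent developable of a rational normal curve in terms of Koszul modules.
When $\dim K=2n-3$, the bound $n-3$ is optimal.

The next case is $\dim K=2n-2$, with $n\geq 4$.
Setting
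\begin{equation}\label{equation N(n)}
N(n):=\dim \Sym^{n-4}V=\binom{2n-5}{n-4},
\end{equation}
the source of $\delta$ and the kernel of the multiplication in \eqref{equation KOSZUL} both have dimension $(2n-2)N(n)$ for $q=n-4$.
The \emph{generic vanishing conjecture} of Aprodu, Farkas, Raicu and Suciu \cite[Conjecture 1.7]{AFRS} predicts that the resulting square matrix is generically invertible, that is
\begin{equation}\label{equation CONJECTURE}
W_{n-4}(V,K)=0\quad\text{for a general }K\in \Gr\left(2n-2,\ext^2V\right).
\end{equation}
They show that $n=5$ is an exception \cite[Proposition 8.1]{AFRS}, and they examine small values of $n$ by computer.
As far as we know, $n=5$ was the only dimension in which \eqref{equation CONJECTURE} had been proved to fail.

\smallskip
Our main result is that the conjecture is false, and that it cannot be repaired by discarding finitely many dimensions.

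\begin{theorem}\label{theorem FAILURE}
Let $V$ be a vector space of dimension $n=2^a+1$, with $a\geq 2$, over an arbitrary field.
Then $W_{n-4}(V,K)\neq 0$ for every subspace $K\subset\ext^2V$ of dimension at most $2n-2$.
\end{theorem}

This is a consequence of a self-duality which holds in every dimension.
Let us denote by $\mathcal{U}_n\subset \Gr\left(2n-2,\ext^2V\right)$ the open set of non-resonant subspaces, and consider the loci
$$
\mathcal{U}_n^r:=\left\{K\in\mathcal{U}_n \,\left|\, \dim W_{n-4}(V,K)\geq r\right.\right\}.
$$

\begin{theorem}\label{theorem PARITY}
Let $V$ be a complex vector space of dimension $n\geq 4$.
For any $K\in\mathcal{U}_n$, the space $W_{n-4}(V,K)$ is isomorphic to the cokernel of a $(-1)^n$-symmetric map $\Sym^{n-4}V\longrightarrow(\Sym^{n-4}V)^\vee$.
Moreover, the following hold.
\begin{itemize}
\item[(i)] If $n$ is odd, then $\dim W_{n-4}(V,K)\equiv N(n)\ (\mathrm{mod}\ 2)$ for any $K\in\mathcal{U}_n$.
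This dimension is odd if and only if $n-1$ is a power of $2$.
\item[(ii)] Each irreducible component of $\mathcal{U}_n^r$ has codimension at most $\binom{r+1}{2}$ if $n$ is even, and at most $\binom{r}{2}$ if $n$ is odd and $r\equiv N(n)\ (\mathrm{mod}\ 2)$.
\end{itemize}
\end{theorem}

So, for odd $n$, the integer $\dim W_{n-4}(V,K)$ behaves like the number of sections of a theta-characteristic: assertion (i) is the analogue of Mumford's invariance of the parity \cite{Mu}, and assertion (ii) is the analogue of Harris' bound \cite{Ha}.
We do not decide \eqref{equation CONJECTURE} when $n-1$ is not a power of $2$, nor do we compute the generic dimension of $W_{n-4}(V,K)$ when it is.

\smallskip
The conjecture was proposed in \cite{AFRS} in parallel with the Prym--Green conjecture of Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS}.
In its generic form, the latter predicts the Betti numbers of a general \emph{paracanonical} curve, i.e. of a curve $C\subset\mathbb{P}^{g-2}$ of genus $g$ embedded by a line bundle $L\not\cong\omega_C$ of degree $2g-2$.
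It is known in odd genus \cite{FK}.
In even genus it is open, and it amounts to the vanishing of the Koszul cohomology group $\Kos_{\frac g2-2,1}(C,L)$.
For the version in which $L\otimes\omega_C^{-1}$ has order two, the experiments in \cite{CEFS} already pointed to powers of $2$ as possible exceptions; see \cite{CFVV} for genus $8$, and \cite{PW, G16} for recent work in higher genus.

Farkas \cite{Fa} asked whether paracanonical curves admit a degeneration for which the Prym--Green conjecture becomes a statement on a Koszul module, as happens for Green's conjecture in \cite{AFPRW1}.
We show that they do, and that the statement is exactly of the form \eqref{equation CONJECTURE}.

\begin{theorem}\label{theorem CURVES}
Let $n\geq 4$ and $g=2n-2$.
Let $X\subset\mathbb{P}^{g-2}$ be the union of a rational normal curve and of its secant lines at $g$ general pairs of points $x_i,y_i\in\mathbb{P}^1$.
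Set $V:=H^0\left(\mathbb{P}^1,\mathcal{O}(n-1)\right)^\vee$, and let $K\subset\ext^2V$ be spanned by the wedge products $\ev_{x_i}\wedge\ev_{y_i}$ of the evaluations at these points.
Then $X$ is a flat limit of smooth paracanonical curves of genus $g$, we have $\dim K=2n-2$, and
$$
\Kos_{\frac g2-2,1}\left(X,\mathcal{O}_X(1)\right)\cong W_{n-4}(V,K)^\vee.
$$
In particular, if $W_{n-4}(V,K)=0$, then both \eqref{equation CONJECTURE} in dimension $n$ and the generic Prym--Green conjecture in genus $g$ hold.
\end{theorem}

To prove Theorem \ref{theorem PARITY}, we regard $K$ as a linear system on the Grassmannian of two-dimensional quotients of $V$, and $W_{n-4}(V,K)$ as the cokernel of a multiplication map for the bundle $E=\Sym^{n-4}Q$, where $Q$ is the universal quotient.
We then restrict $E$ to the finite set $Z$ cut out by $2n-4$ general elements of $K$.
The natural pairing on $E$ takes values in $\mathcal{O}(n-4)$, which is precisely the line bundle produced by adjunction on $Z$.
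Hence the residue theorem makes $H^0(E)$ an isotropic subspace of $H^0(E_{|Z})$, and it turns out to have half the dimension.
The use of residues to produce maximal isotropic subspaces is the idea of \cite{Mu, Ha}, and it also underlies the classical theory of self-associated sets of points (cf. \cite{EP}).
A related mechanism gives the Pfaffian formulas for Chow forms in \cite{ESW}.

Theorem \ref{theorem CURVES} is proved by a direct computation with the syzygies that Green and Lazarsfeld \cite[Appendix]{Gr} attach to pencils.
As in \cite{AFPRW1}, Hermite reciprocity provides the passage from exterior to symmetric powers.

\smallskip
Section \ref{section DUALITY} contains the construction of the bilinear form and the proofs of Theorems \ref{theorem PARITY} and \ref{theorem FAILURE}.
In Section \ref{section SECANTS} we compute the whole linear strand of a rational normal curve with any number of secant lines, and we deduce Theorem \ref{theorem CURVES}.

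\section{Koszul modules with $2n-2$ relations}\label{section DUALITY}

We first translate the problem to the Grassmannian, and then to a finite set of points.
Theorems \ref{theorem PARITY} and \ref{theorem FAILURE} will follow by linear algebra.

\subsection{Notation}\label{subsection NOTATION}

The ground field is $\mathbb{C}$, except in the last step of the proof of Theorem \ref{theorem FAILURE}.
We write $\mathbb{S}_\lambda V$ for the irreducible representation of $\mathrm{GL}(V)$ of highest weight $\lambda$.
For $q\geq 0$, we set
$$
M_q:=\ker\left(V\otimes\Sym^{q+1}V\longrightarrow\Sym^{q+2}V\right)\cong\mathbb{S}_{(q+1,1)}V,
$$
so that $W_q(V,K)=M_q/\delta(K\otimes\Sym^qV)$ and
\begin{equation}\label{equation DIM M}
\dim M_q=(q+1)\binom{n+q}{q+2}.
\end{equation}
The map $\delta\colon\ext^2V\otimes\Sym^qV\longrightarrow M_q$ is surjective, by exactness of the Koszul complex.

In the rest of this section we assume $n\geq 4$, and we put
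$$
m:=n-4,\qquad d:=2n-4,\qquad N:=N(n).
$$
Let $G$ be the Grassmannian of two-dimensional quotients of $V$, with universal quotient bundle $Q$ and Pl\"ucker line bundle $\mathcal{O}(1)=\det Q$.
We recall that $\dim G=d$, that $\omega_G\cong\mathcal{O}(-n)$, and that $H^0(G,\mathcal{O}(1))=\ext^2V$.
A subspace $K\subset\ext^2V$ is non-resonant exactly when it has no base points on $G$.
Finally, the degree of $G$ is the Catalan number $\frac{(2n-4)!}{(n-2)!\,(n-1)!}$, whence
\begin{equation}\label{equation HALF}
(m+1)\deg G=\frac{2\,(2n-5)!}{(n-4)!\,(n-1)!}=2N.
\end{equation}

\subsection{A self-dual bundle on the Grassmannian}

Consider the vector bundle $E:=\Sym^mQ$, of rank $m+1$.

\begin{lemma}\label{lemma BOTT}
The bundle $E$ has the following properties.
\begin{itemize}
\item[(i)] $H^i(G,E(j))=0$ unless either $i=0$ and $j\geq 0$, or $i=d$ and $j\leq -d$.
\item[(ii)] $H^0(G,E)=\Sym^mV$ and, for any $K\subset\ext^2V$, the space $W_m(V,K)$ is isomorphic to the cokernel of the multiplication map
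$$
\mu_K\colon K\otimes H^0(G,E)\longrightarrow H^0(G,E(1)).
$$
\item[(iii)] There is a perfect $(-1)^n$-symmetric pairing $(\ ,\ )\colon E\otimes E\longrightarrow\mathcal{O}(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Bott's theorem \cite[Corollary 4.1.9]{We} to $E(j)=\mathbb{S}_{(m+j,j)}Q$.
Adding $(n-1,\ldots,1,0)$ to the weight $(m+j,j,0,\ldots,0)$, we obtain the sequence
$$
(j+2n-5,\ j+n-2,\ n-3,\ \ldots,\ 1,\ 0).
$$
The theorem states that all the cohomology vanishes if two entries coincide, and that otherwise it is concentrated in the degree given by the number of inversions.
The first two entries differ by $n-3$.
Therefore, if neither of them belongs to $\{0,\ldots,n-3\}$, they are both larger than $n-3$ or both negative.
In the former case $j\geq 0$ and there are no inversions.
In the latter case $j\leq -d$ and there are $2(n-2)=d$ inversions.
This proves (i).

For $j\geq 0$, the same theorem gives $H^0(G,E(j))=\mathbb{S}_{(m+j,j)}V$.
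Thus both $M_m$ and $H^0(G,E(1))$ are isomorphic to $\mathbb{S}_{(m+1,1)}V$, which occurs exactly once in $\ext^2V\otimes\Sym^mV$ by Pieri's rule.
The map $\delta$ and the multiplication of sections are non-zero and $\mathrm{GL}(V)$-equivariant.
Hence they are surjective with the same kernel, and (ii) follows.

If $A$ is a two-dimensional vector space, the rule $(v^m,w^m):=(v\wedge w)^{\otimes m}$ defines a $(-1)^m$-symmetric pairing on $\Sym^mA$ with values in $(\ext^2A)^{\otimes m}$.
It is non-zero and $\mathrm{GL}(A)$-equivariant, so it is perfect because $\Sym^mA$ is irreducible.
Applying it to the fibres of $Q$, and noting that $m\equiv n\ (\mathrm{mod}\ 2)$, we get (iii).
\end{proof}

\subsection{Reduction to a finite set}\label{subsection FINITE}

Let us fix $K\in\mathcal{U}_n$.
It is a base-point-free subspace of $H^0(G,\mathcal{O}(1))$ of dimension $d+2$.
By Bertini's theorem, a general basis $s_1,\ldots,s_d,\ell_0,\ell_1$ of $K$ is such that
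\begin{itemize}
\item[(a)] the divisors of $s_1,\ldots,s_d$ meet transversally in a set $Z$ of $\deg G$ points;
\item[(b)] $\ell_0$ does not vanish at any point of $Z$.
\end{itemize}
We set $K':=\langle s_1,\ldots,s_d\rangle$ and $F:=H^0(Z,E_{|Z})$.
By \eqref{equation HALF}, we have $\dim F=2N$.
The function $t:=\ell_1/\ell_0$ on $Z$ acts on $F$ by multiplication.

\begin{lemma}\label{lemma RESTRICTION}
The restriction map $H^0(G,E)\longrightarrow F$ is injective, and the sequence
\begin{equation}\label{equation RESTRICTION}
0\longrightarrow K'\otimes H^0(G,E)\longrightarrow H^0(G,E(1))\longrightarrow H^0(Z,E(1)_{|Z})\longrightarrow 0
\end{equation}
is exact.
In particular, if $\Lambda\subset F$ denotes the image of $H^0(G,E)$, then $\dim\Lambda=N$ and
\begin{equation}\label{equation QUOTIENT}
W_m(V,K)\cong F/(\Lambda+t\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Consider the Koszul resolution
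$$
0\longrightarrow\ext^dK'\otimes\mathcal{O}(-d)\longrightarrow\dots\longrightarrow K'\otimes\mathcal{O}(-1)\longrightarrow\mathcal{O}_G\longrightarrow\mathcal{O}_Z\longrightarrow 0.
$$
Tensoring it by $E$, we see that $H^0(G,\mathcal{I}_Z\otimes E)=0$ provided that $H^{i-1}(G,E(-i))=0$ for $1\leq i\leq d$.
These groups vanish by Lemma \ref{lemma BOTT}(i), so the first assertion holds.

Next, we tensor the resolution by $E(1)$.
By Lemma \ref{lemma BOTT}(i), the bundles $E(1-i)$ with $2\leq i\leq d$ have no cohomology at all, whereas $E$ and $E(1)$ have no higher cohomology.
This gives \eqref{equation RESTRICTION}.

Finally, division by $\ell_0$ identifies $H^0(Z,E(1)_{|Z})$ with $F$.
Under this identification, the images of $\ell_0\cdot H^0(G,E)$ and $\ell_1\cdot H^0(G,E)$ are $\Lambda$ and $t\Lambda$.
Hence \eqref{equation QUOTIENT} follows from \eqref{equation RESTRICTION} and Lemma \ref{lemma BOTT}(ii).
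\end{proof}

We now endow $F$ with a bilinear form.
Since $m-d=-n$, we may fix an isomorphism $\mathcal{O}(m-d)\cong\omega_G$.
Then for any local section $f$ of $\mathcal{O}(m)$, the quotient $f/(s_1\cdots s_d)$ is a meromorphic $d$-form.
Near a point $z\in Z$, let us trivialize $\mathcal{O}(1)$.
By (a), the sections $s_1,\ldots,s_d$ become local coordinates, and we can write
$$
\frac{f}{s_1\cdots s_d}=\varphi\,\frac{\mathrm{d}s_1\wedge\dots\wedge \mathrm{d}s_d}{s_1\cdots s_d}
$$
with $\varphi$ holomorphic.
The local residue of this form is $\Res_z(f):=\varphi(z)$.
It depends only on the value of $f$ at $z$, and it is a non-zero linear functional on the fibre of $\mathcal{O}(m)$ at $z$.

The global residue theorem \cite[Chapter 5, \S 1]{GH} states that, if $d$ effective divisors on a compact complex manifold of dimension $d$ meet in a finite set, then the local residues of any meromorphic $d$-form with poles bounded by their sum add up to zero.
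Therefore
\begin{equation}\label{equation RESIDUE}
\sum_{z\in Z}\Res_z(f)=0\qquad\text{for any }f\in H^0(G,\mathcal{O}(m)).
\end{equation}
Using the pairing of Lemma \ref{lemma BOTT}(iii), we define
$$
\langle\sigma,\tau\rangle:=\sum_{z\in Z}\Res_z\big((\sigma(z),\tau(z))\big)\qquad\text{for }\sigma,\tau\in F.
$$

\begin{proposition}\label{proposition FORM}
The form $\langle\ ,\ \rangle$ on $F$ is non-degenerate, and $\Lambda=\Lambda^\perp$.
Moreover, the bilinear form
$$
B(\sigma,\tau):=\langle t\sigma,\tau\rangle
$$
on $\Lambda\cong\Sym^mV$ is $(-1)^n$-symmetric, and $W_m(V,K)\cong\coker\left(B\colon\Lambda\longrightarrow\Lambda^\vee\right)$.
\end{proposition}

\begin{proof}
The space $F$ is the orthogonal direct sum of the fibres of $E$ at the points of $Z$.
On each fibre, the form is non-degenerate and $(-1)^n$-symmetric, and $t$ acts as a scalar.
Thus $\langle\ ,\ \rangle$ is non-degenerate, and $B$ is $(-1)^n$-symmetric.

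If $\sigma,\tau\in H^0(G,E)$, then $(\sigma,\tau)$ is a global section of $\mathcal{O}(m)$.
So \eqref{equation RESIDUE} gives $\Lambda\subset\Lambda^\perp$, and equality holds because $\dim F=2N=2\dim\Lambda$.
Consequently, the map $\sigma\longmapsto\langle\sigma,\,\cdot\,\rangle$ fits in an exact sequence
\begin{equation}\label{equation LAGRANGIAN}
0\longrightarrow\Lambda\longrightarrow F\longrightarrow\Lambda^\vee\longrightarrow 0.
\end{equation}
It sends $t\Lambda$ onto the image of $B$, and we conclude by \eqref{equation QUOTIENT}.
\end{proof}

\subsection{Proofs of Theorems \ref{theorem PARITY} and \ref{theorem FAILURE}}

It remains to determine the parity of the size of $B$.

\begin{lemma}\label{lemma BINOMIAL}
Let $n\geq 5$ be odd.
Then $N(n)$ is odd if and only if $n-1$ is a power of $2$.
\end{lemma}

\begin{proof}
Since $2n-5=(n-4)+(n-1)$, Lucas' theorem shows that $N(n)$ is odd if and only if the binary expansions of $n-4$ and $n-1$ have no digit $1$ in the same position.
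Write $n-1=2^ab$ with $a\geq 1$ and $b$ odd.
If $a=1$, then $n-1\equiv 2$ and $n-4\equiv 3$ modulo $4$.
In this case $N(n)$ is even, and $n-1\geq 6$ is not a power of $2$.
If $a\geq 2$, then
$$
n-4=2^a(b-1)+(2^a-3),\qquad\text{with }0<2^a-3<2^a.
$$
As $b$ is odd, every digit $1$ of $b-1$ is also a digit $1$ of $b$.
Hence $N(n)$ is odd if and only if $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem PARITY}]
The first assertion is contained in Proposition \ref{proposition FORM}.
If $n$ is odd, then $B$ is skew-symmetric, so it has even rank and $\dim W_m(V,K)\equiv N\ (\mathrm{mod}\ 2)$.
Together with Lemma \ref{lemma BINOMIAL}, this proves (i).

For (ii), let $K\in\mathcal{U}_n^r$.
We extend the basis $s_1,\ldots,s_d,\ell_0,\ell_1$ to a holomorphic frame of the tautological bundle on an analytic neighborhood $T\subset\mathcal{U}_n$ of $K$.
Since $G$ is compact, after shrinking $T$ conditions (a) and (b) hold at every point of $T$, and the points of $Z$ vary holomorphically by the implicit function theorem.
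Thus $B$ defines a holomorphic map from $T$ to the vector space of $(-1)^n$-symmetric forms on $\Sym^mV$, and $\mathcal{U}_n^r\cap T$ is the preimage of the variety of forms of corank at least $r$.
This variety is irreducible of codimension $\binom{r+1}{2}$ in the symmetric case, and of codimension $\binom r2$ in the skew-symmetric case when $N-r$ is even.
Every component of its preimage has at most the same codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem FAILURE}]
If $K\subset \widetilde K$, then $W_m(V,K)$ surjects onto $W_m(V,\widetilde K)$.
So we may assume $\dim K=2n-2$.

Let us carry out the construction of $M_m$ for the lattice $V_{\mathbb{Z}}=\mathbb{Z}^n$.
The multiplication map defining it is a surjection of free abelian groups, so $M_m$ is free and its formation commutes with base change.
By \eqref{equation DIM M} and \eqref{equation HALF}, its rank is $(n-3)(n-1)\deg G=(2n-2)N$.
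Hence, given $\kappa_1,\ldots,\kappa_{2n-2}\in\ext^2V$, the map
$$
(\Sym^mV)^{\oplus(2n-2)}\longrightarrow M_m,\qquad (f_1,\ldots,f_{2n-2})\longmapsto\sum_i\delta(\kappa_i\otimes f_i)
$$
is represented by a square matrix.
Its determinant $\Delta$ is a polynomial with integer coefficients in the coordinates of the $\kappa_i$, which does not depend on the ground field.
If the $\kappa_i$ form a basis of $K$, then $\Delta$ vanishes if and only if $W_m(V,K)\neq 0$.

Since $n=2^a+1$, Theorem \ref{theorem PARITY}(i) shows that $\Delta$ vanishes at every basis of every complex subspace $K\in\mathcal{U}_n$.
These bases form a non-empty Zariski open set.
Therefore $\Delta$ is the zero polynomial, and the assertion follows over any field.
\end{proof}

\begin{example}[Low dimensions]
For $n=5$, the set $Z$ consists of five points, and $B$ is a skew-symmetric form on $V$ itself.
We recover \cite[Proposition 8.1]{AFRS}.
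For $n=7$, the form $B$ is skew-symmetric of size $84$, so there is no obstruction, but $\dim W_3(V,K)$ is even on the whole of $\mathcal{U}_7$.
For $n=9$, the set $Z$ has $429$ points, $E$ has rank $6$, and $B$ is skew-symmetric of size $1287$.
Thus $W_5(V,K)\neq 0$ for every $K\subset\ext^2\mathbb{C}^9$ of dimension $16$.
\end{example}

\begin{remark}[A Pfaffian square root]
The determinant $\Delta$ may be viewed as a section of $\mathcal{O}(N)$ on $\Gr\left(2n-2,\ext^2V\right)$.
For every odd $n$ such that $\Delta\neq 0$, this section is a square.
Indeed, on the neighborhood $T$ used above, \eqref{equation RESTRICTION} and \eqref{equation LAGRANGIAN} are exact sequences of vector bundles.
They put $\mu_K$ in block triangular form, with two invertible diagonal blocks and a third one equal to $B$.
So $\Delta$ is the product of a unit and of $\det B=\mathrm{Pf}(B)^2$ on $T$.
The complement of $\mathcal{U}_n$ has codimension at least $(2n-2)-\dim G=2$.
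Hence all the components of the divisor of $\Delta$ have even multiplicity, and the claim follows because the Picard group of a Grassmannian is $\mathbb{Z}$.
\end{remark}

\begin{remark}[Chen ranks]
Let $\Gamma$ be a finitely generated group, let $V=H_1(\Gamma,\mathbb{C})$, and let $K\subset\ext^2V$ be the image of the transpose of the cup product $\ext^2H^1(\Gamma,\mathbb{C})\longrightarrow H^2(\Gamma,\mathbb{C})$.
The Chen rank $\theta_q(\Gamma)$ is the rank of the $q$-th lower central series quotient of $\Gamma/\Gamma''$.
If $\Gamma$ is $1$-formal, then $\theta_{q+2}(\Gamma)=\dim W_q(V,K)$ for all $q\geq 0$ (see \cite{PS1, AFPRW2}).
Thus, if $\Gamma$ is $1$-formal, $b_1(\Gamma)=n=2^a+1\geq 5$, and the cup product has rank at most $2n-2$, Theorem \ref{theorem FAILURE} gives $\theta_{n-2}(\Gamma)\neq 0$.
\end{remark}

\section{Rational normal curves with secant lines}\label{section SECANTS}

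This section is devoted to Theorem \ref{theorem CURVES}.
In Section \ref{subsection RNC} we identify the linear syzygies of a rational normal curve with the duals of the spaces $M_q$, in such a way that vanishing on a secant line becomes contraction with a decomposable bivector.
In Section \ref{subsection PROOF CURVES} we specialize to paracanonical curves.

\subsection{Linear syzygies and Koszul modules}\label{subsection RNC}

Let $P_e$ be the space of polynomials of degree at most $e$ in one variable $z$.
We fix integers $e\geq 3$ and $1\leq p\leq e-1$, and we set
$$
H:=P_e,\qquad U:=P_{e-p},\qquad V:=U^\vee,
$$
so that now $n=\dim V=e-p+1$.
For $x\in\mathbb{C}$, we denote by $\ev_x\in V$ the evaluation at $x$.
These functionals span $V$, so the bivectors $\ev_x\wedge\ev_y$ span $\ext^2V$.

Let $R\subset\mathbb{P}^e$ be the rational normal curve defined by $H$.
Consider $2k$ distinct points $x_1,y_1,\ldots,x_k,y_k\in\mathbb{C}\subset\mathbb{P}^1$, and let $X$ be the union of $R$ and of the $k$ lines joining $x_i$ to $y_i$.
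Any subscheme of $R$ of length at most four is linearly independent.
Hence these lines are disjoint, and each of them meets $R$ only at $x_i$ and $y_i$, where it is not tangent.
So $X$ is a nodal curve of degree $e+k$ and arithmetic genus $k$.
A linear form on a line is determined by its values at two points, and these values are arbitrary.
Therefore $H^0(X,\mathcal{O}_X(1))=H$.

Let $\partial\colon\ext^{i}H\otimes\Sym^jH\longrightarrow\ext^{i-1}H\otimes\Sym^{j+1}H$ be the Koszul differential.
For $Y=R$ or $Y=X$, let $I_2(Y)\subset\Sym^2H$ be the space of quadrics containing $Y$.
By definition,
\begin{equation}\label{equation K_p,1}
\Kos_{p,1}(Y,\mathcal{O}_Y(1))=\frac{\left\{\xi\in\ext^pH\otimes H\ \left|\ \partial\xi\in\ext^{p-1}H\otimes I_2(Y)\right.\right\}}{\partial\left(\ext^{p+1}H\right)}.
\end{equation}
In particular, the group for $X$ is a subspace of the group for $R$.

We shall need the following classical form of Hermite reciprocity, whose proof we recall.

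\begin{lemma}\label{lemma HERMITE}
The linear map $h\colon\Sym^{p-1}U\longrightarrow\ext^{p-1}P_{e-2}$ defined by $h(u^{p-1})=u\wedge zu\wedge\dots\wedge z^{p-2}u$ is an isomorphism.
\end{lemma}

\begin{proof}
The case $p=1$ is trivial.
Write $u=\sum u_iz^i$, with $u_i=0$ unless $0\leq i\leq e-p$.
The coordinates of $h(u^{p-1})$ are the minors $\det(u_{j_b-a})_{0\leq a,b\leq p-2}$, indexed by the sequences $0\leq j_0<\dots<j_{p-2}\leq e-2$.
We have to show that they form a basis of the space of forms of degree $p-1$ in $u_0,\ldots,u_{e-p}$.
The diagonal terms $\prod_a u_{j_a-a}$ run exactly once through all the monomials.
By the rearrangement inequality, every other term of a minor has a strictly larger sum of the squares of the indices than the diagonal one.
Thus the minors are obtained from the monomials by a unitriangular matrix.
\end{proof}

\begin{proposition}\label{proposition STRAND}
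Let $K\subset\ext^2V$ be spanned by $\ev_{x_i}\wedge\ev_{y_i}$, for $1\leq i\leq k$.
Then
$$
\Kos_{p,1}(X,\mathcal{O}_X(1))\cong W_{p-1}(V,K)^\vee.
$$
\end{proposition}

\begin{proof}
We identify $\Sym^jU$ with $(\Sym^jV)^\vee$, letting $u^j$ act as the evaluation at $u\in U$.
Then $M_{p-1}^\vee$ is the quotient of $U\otimes\Sym^pU$ by the span of the tensors $u\otimes u^p$.
For $\kappa\in\ext^2V$, let $c_\kappa\colon M_{p-1}^\vee\longrightarrow\Sym^{p-1}U$ be the transpose of $f\longmapsto\delta(\kappa\otimes f)$, so that
\begin{equation}\label{equation DUAL}
W_{p-1}(V,K)^\vee=\bigcap_{\kappa\in K}\ker c_\kappa.
\end{equation}
We write $c_{x,y}$ for the map attached to $\ev_x\wedge\ev_y$.
The definition of $\delta$ gives
\begin{equation}\label{equation CONTRACTION}
c_{x,y}(v\otimes u^p)=\big(u(x)v(y)-u(y)v(x)\big)\,u^{p-1}\qquad\text{for }u,v\in U.
\end{equation}

Let $f_0,\ldots,f_p$ be a basis of $P_p$.
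Following \cite[Appendix]{Gr}, we consider the linear map $\gamma\colon U\otimes\Sym^pU\longrightarrow\ext^pH\otimes H$ given by
$$
\gamma(v\otimes u^p):=\sum_{i=0}^p(-1)^i\,uf_0\wedge\dots\wedge\widehat{uf_i}\wedge\dots\wedge uf_p\otimes vf_i.
$$
This expression is multilinear and alternating in the $f_i$, so another choice of basis multiplies $\gamma$ by a non-zero constant.
We have
\begin{equation}\label{equation BOUNDARY}
\partial\gamma(v\otimes u^p)=\sum_{i<j}(-1)^{i+j}\Big(\bigwedge_{l\neq i,j}uf_l\Big)\otimes q_{ij},
\end{equation}
where $q_{ij}:=(uf_i)\cdot(vf_j)-(uf_j)\cdot(vf_i)\in\Sym^2H$ belongs to $I_2(R)$.
Moreover, $\gamma(u\otimes u^p)=\partial(uf_0\wedge\dots\wedge uf_p)$.
Hence $\gamma$ induces a linear map
$$
\overline\gamma\colon M_{p-1}^\vee\longrightarrow \Kos_{p,1}(R,\mathcal{O}_R(1)).
$$

Given distinct $x,y\in\mathbb{C}$, let $\beta_{x,y}\colon\Sym^2H\longrightarrow\mathbb{C}$ be the functional $f\cdot f'\longmapsto f(x)f'(y)+f(y)f'(x)$.
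A quadric in $I_2(R)$ already vanishes at $x$ and $y$, so it contains the line joining them if and only if it is killed by $\beta_{x,y}$.
Since $\partial^2=0$, the composition $(1\otimes\beta_{x,y})\circ\partial$ defines a map
$$
b_{x,y}\colon \Kos_{p,1}(R,\mathcal{O}_R(1))\longrightarrow\ext^{p-1}H,
$$
and \eqref{equation K_p,1} shows that
\begin{equation}\label{equation LINES}
\Kos_{p,1}(X,\mathcal{O}_X(1))=\bigcap_{i=1}^k\ker b_{x_i,y_i}.
\end{equation}

We claim that
\begin{equation}\label{equation KERNELS}
\ker\left(b_{x,y}\circ\overline\gamma\right)=\ker c_{x,y}.
\end{equation}
A direct computation gives
$$
\beta_{x,y}(q_{ij})=\big(u(x)v(y)-u(y)v(x)\big)\big(f_i(x)f_j(y)-f_i(y)f_j(x)\big).
$$
Set $w:=(z-x)(z-y)$.
To check the claim we may choose the basis of $P_p$ so that $f_0(x)=f_1(y)=1$, $f_0(y)=f_1(x)=0$, and $f_l=z^{l-2}w$ for $2\leq l\leq p$.
Then only the term $(i,j)=(0,1)$ of \eqref{equation BOUNDARY} contributes.
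Comparing with \eqref{equation CONTRACTION}, we find
$$
b_{x,y}\circ\overline\gamma=-\,\iota\circ h\circ c_{x,y},
$$
where $\iota\colon\ext^{p-1}P_{e-2}\longrightarrow\ext^{p-1}H$ is induced by the multiplication by $w$.
The map $\iota$ is injective, and so is $h$ by Lemma \ref{lemma HERMITE}.
This proves \eqref{equation KERNELS}.

If $\overline\gamma(\phi)=0$, then \eqref{equation KERNELS} gives $c_{x,y}(\phi)=0$ for all $x\neq y$, so that $c_\kappa(\phi)=0$ for all $\kappa\in\ext^2V$.
As $\delta\colon\ext^2V\otimes\Sym^{p-1}V\longrightarrow M_{p-1}$ is surjective, we get $\phi=0$.
So $\overline\gamma$ is injective.
Its source has dimension $p\binom{e}{p+1}$ by \eqref{equation DIM M}.
Its target has the same dimension, because $R$ is resolved by the Eagon--Northcott complex of a $2\times e$ matrix of linear forms.
Therefore $\overline\gamma$ is an isomorphism, and the assertion follows from \eqref{equation DUAL}, \eqref{equation LINES} and \eqref{equation KERNELS}.
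\end{proof}

\subsection{Proof of Theorem \ref{theorem CURVES}}\label{subsection PROOF CURVES}

We now choose the numerical data so that $X$ has the invariants of a paracanonical curve.

\begin{proof}[Proof of Theorem \ref{theorem CURVES}]
We apply Proposition \ref{proposition STRAND} with
$$
e=g-2=2n-4,\qquad k=g,\qquad p=\frac g2-2=n-3.
$$
Then $U=P_{n-1}$ and $p-1=n-4$, which gives the isomorphism in the statement.
The bivectors $\ev_x\wedge\ev_y$ span $\ext^2V$, and $\binom n2\geq 2n-2$ for $n\geq 4$.
Hence $2n-2$ general ones are linearly independent, and $\dim K=2n-2$.

The nodal curve $X$ has arithmetic genus $g$ and degree $2g-2$, and $h^0(X,\mathcal{O}_X(1))=g-1$.
By the Riemann--Roch theorem, $H^1(X,\mathcal{O}_X(1))=0$.
Multiplying by a general linear form, we also get $H^1(X,\mathcal{O}_X(2))=0$.
Let $\mathcal{X}\longrightarrow D$ be a smoothing of $X$ over a disc.
As $H^2(X,\mathcal{O}_X)=0$, after shrinking $D$ the bundle $\mathcal{O}_X(1)$ extends to a line bundle $\mathcal{L}$ on $\mathcal{X}$.
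By the vanishings above, we may assume that the direct images of $\mathcal{L}$ and $\mathcal{L}^{\otimes 2}$ are locally free and commute with base change.
In particular, the embedding $X\subset\mathbb{P}^{g-2}$ extends to the nearby smooth fibres $C$.
The line bundle $L:=\mathcal{L}_{|C}$ is non-special of degree $2g-2$, so that $C\subset\mathbb{P}^{g-2}$ is paracanonical.

Finally, assume that $W_{n-4}(V,K)=0$.
Then \eqref{equation CONJECTURE} holds in dimension $n$, as the vanishing is an open condition on $K$.
Furthermore, the groups $\Kos_{p,1}$ of the fibres of $\mathcal{X}\longrightarrow D$ are the middle homology of the fibres
$$
\ext^{p+1}H^0(L)\longrightarrow\ext^pH^0(L)\otimes H^0(L)\longrightarrow\ext^{p-1}H^0(L)\otimes H^0(L^{\otimes 2})
$$
of a complex of vector bundles on $D$.
This homology vanishes for $X$, and hence for the nearby smooth fibres.
The same semi-continuity applies to any family of smooth curves of genus $g$ endowed with non-special line bundles of degree $2g-2$.
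Since the universal Picard variety over $\mathcal{M}_g$ is irreducible, we conclude that $\Kos_{\frac g2-2,1}(C,L)=0$ for a general pair $(C,L)$.
\end{proof}

\begin{remark}
Let $g\geq 8$ be a power of $2$.
By Theorem \ref{theorem FAILURE} and Proposition \ref{proposition STRAND}, the curve $X$ has $\Kos_{\frac g2-2,1}(X,\mathcal{O}_X(1))\neq 0$ for every choice of the $2g$ distinct points.
So this degeneration cannot prove the generic Prym--Green conjecture in these genera.
It gives no counterexample to it either, since Betti numbers may drop under smoothing.
\end{remark}

\end{document}
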